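# A Fixed Point Proof of SYZ Duality for Borcea–Voisin Threefolds

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

According to Strominger, Yau and Zaslow [10], two mirror Calabi–Yau threefolds should be fibred over a common base by special Lagrangian tori, with corresponding smooth fibres dual to one another. We first fix the meaning of these terms.

**Definition.** Consider a Calabi–Yau $n$-fold with Ricci-flat Kähler form $\omega$ and holomorphic volume form $\Omega$. A submanifold of real dimension $n$ is *special Lagrangian* if $\omega$ and $\operatorname{Im}\Omega$ vanish on it [5].

**Definition.** Let $p:X_0\to B_0$ be a bundle of compact torus groups. Thus $X_0=\Lambda_{\mathbf R}/\Lambda$, where $\Lambda$ is the local system of first homology groups of the fibres. The *dual fibration* is $X_0^\vee=R^1p_*\mathbf R/R^1p_*\mathbf Z$. If an involution $\iota$ of $X_0$ maps fibres to fibres by homomorphisms, its *transpose* $\iota^t$ is the involution of $X_0^\vee$ given by pull-back on $H^1$.

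To identify a second such bundle $\check X_0\to B_0$ with $X_0^\vee$ is to give a perfect pairing $\langle\ ,\ \rangle:\check\Lambda\times\Lambda\to\mathbf Z$. Suppose $\check\iota$ is an involution of $\check X_0$ of the same kind, covering the same map of $B_0$ as $\iota$. It corresponds to $\iota^t$ exactly when
$$\langle\check\iota a,\iota c\rangle=\langle a,c\rangle\quad\text{for all }a,c.\tag{0}$$

Gross and Wilson [4] confirmed the prediction of [10], with orbifold metrics, for the mirror pairs which Borcea [2] and Voisin [11] built from Nikulin's K3 surfaces with involution [7]. Their main theorem says that the mirror of such an involution is its transpose ([4], Theorem 2.1). From it they deduce that the mirror threefold compactifies the dual fibration ([4], Proposition 3.1). We give a shorter proof of both statements, which keep their numbers here.

The idea is to look at the points where the two involutions agree. By the Lefschetz formula this set has Euler characteristic $-16$. It therefore contains a curve of genus at least two, and such a curve meets every fibre. So the involutions agree on the base, and (0) then comes down to the cancellation of two signs.

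The use of hyperkähler rotation, the identity $\check\iota=-\iota$ and its relation to Poincaré duality are all due to [4]. There the identity is proved by regarding fibrewise negation as an automorphism of the whole surface, singular fibres included, finding its action on $H^2$, and invoking the uniqueness part of the Torelli theorem. The argument below needs none of these three steps. It uses only the finiteness of polarized automorphism groups and the topological Lefschetz formula. The standard proof of Torelli uniqueness already uses such a finiteness argument and this formula, and the holomorphic Lefschetz formula besides ([6], Chapter 15). We use the existence part of Torelli once, to place the two involutions on one manifold. This is needed to state the theorem, and is left implicit in [4].

The ingredients are familiar in other settings. Fixed loci of non-symplectic involutions were determined by Nikulin [7]. That a fixed curve of genus at least two forces a trivial action on the base of an invariant elliptic fibration is used, for instance, by Garbagnati and Salgado ([3], §2). Real structures differing by fibrewise negation were studied by Nikulin and Saito [8]. Alexeev and Engel obtain a similar relation between mirror involutions in the context of degenerations ([1], Theorem 7.6). We rely on none of these results, nor on any lemma of [4].

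## §1. Mirror Pairs of K3 Surfaces

We recall the setting of [4]. Let $L$ be the K3 lattice, and let $S$ be a marked K3 surface with a holomorphic involution $\iota$ which negates its holomorphic 2-form. Write $M\subset L$ for the invariant lattice. Suppose that $M^\perp=P\oplus\check M$, where $P$ is a hyperbolic plane, spanned by isotropic vectors $E,E'$ with $E.E'=1$. Then $L=P\oplus P^\perp$.

The mirror is a marked K3 surface $\check S$ with a holomorphic involution $\check\iota$ such that
$$\check\iota^*=\iota^*=-1\ \text{ on }P,\qquad \check\iota^*=-\iota^*\ \text{ on }P^\perp.\tag{1}$$
The two surfaces carry Kähler classes $\omega\in M_{\mathbf R}$ and $\check\omega\in\check M_{\mathbf R}$ of equal square. They also carry $B$-fields $\beta\in M_{\mathbf R}$ and $\check\beta\in\check M_{\mathbf R}$ with $\beta.\omega=\check\beta.\check\omega=0$. Their holomorphic 2-forms have classes
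$$[\Omega]=\check\beta+E'+\tfrac12(\check\omega^2-\check\beta^2)E+i\check\omega,\qquad
[\check\Omega]=\beta+E'+\tfrac12(\omega^2-\beta^2)E+i\omega.$$
As in [4], the Kähler classes are taken to be general, in the sense that
$$L\cap\omega^\perp\cap\check\omega^\perp=P.\tag{2}$$

Each Kähler class contains a unique Ricci-flat Kähler form [12], which we denote by the same letter. Hyperkähler rotation gives a K3 surface $S_K$ on the same manifold as $S$, with Kähler form $\operatorname{Re}\Omega$ and holomorphic 2-form
$$\Theta=\operatorname{Im}\Omega+i\omega$$
(see [6], Chapter 7).

**Proposition 1.1.** *The surface $S_K$ has an elliptic fibration $f:S_K\to\mathbf P^1$ with a section $\sigma$, and $\check S$ can be identified with $S$ as a smooth manifold, so that:*

*(a) $\iota$ and $\check\iota$ are anti-holomorphic on $S_K$;*

*(b) $P$ is spanned by $\sigma$ and the fibre class $F$, and (1) holds on $H^2(S,\mathbf Z)$;*

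*(c) the smooth fibres and $\sigma$ are special Lagrangian both in $S$ and in $\check S$.*

Proof: Rotate $\check S$ in the same way and pass to the conjugate complex structure. This gives a K3 surface $Z$ with holomorphic 2-form $\check\Theta=\check\omega+i\operatorname{Im}\check\Omega$. By uniqueness, the Ricci-flat forms are invariant under the respective involutions. Hence $\iota^*\Theta=-\overline\Theta$ and $\check\iota^*\check\Theta=\overline{\check\Theta}$. A holomorphic volume form determines the complex structure, so $\iota$ is anti-holomorphic on $S_K$ and $\check\iota$ is anti-holomorphic on $Z$.

Both $S_K$ and $Z$ have period $\check\omega+i\omega$, and so Picard lattice $P$ by (2). A K3 surface whose Picard lattice is a hyperbolic plane has an elliptic fibration with irreducible fibres and a section, and the fibre and section span that lattice ([9], §3; [6], Chapter 11). Call these classes $F,\sigma$ on $S_K$ and $\check F,\check\sigma$ on $Z$. By Nakai's criterion, $3F+\sigma$ and $3\check F+\check\sigma$ are ample.

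Let $\rho$ be the isometry of $L$ which is the identity on $P^\perp$ and sends $F,\sigma$ to $\check F,\check\sigma$. The Torelli theorem [9] says that a Hodge isometry taking an ample class to an ample class is induced by an isomorphism. Thus $\rho$ is induced by an isomorphism $Z\to S_K$, which we take as our identification. This gives (a). It also gives (b), since $\rho$ commutes with $\check\iota^*$ on both $P$ and $P^\perp$. Finally, (c) holds because $\Theta$ and $\check\Theta$ vanish on holomorphic curves. $\bullet$

## §2. The Transpose of the Involution

Let $V\subset\mathbf P^1$ be the set of regular values of $f$, and put $S_0=f^{-1}(V)$. With $\sigma$ as zero section, $S_0\to V$ is a bundle of torus groups. The intersection pairing $\langle\ ,\ \rangle$ on the first homology of the fibres is perfect, and gives the Poincaré duality isomorphism $\Psi:S_0\to S_0^\vee$.

**Theorem 2.1** (Gross–Wilson). *The involutions $\iota$ and $\check\iota$ preserve $S_0$ and map its fibres to fibres by homomorphisms. They cover the same involution $\iota'$ of $\mathbf P^1$, and on $S_0$*
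$$\Psi^{-1}\circ\iota^t\circ\Psi=\check\iota.$$

We use two standard facts.

(i) *An automorphism of a K3 surface which fixes an ample class has finite order.* Such automorphisms form a linear algebraic group, which is finite because the surface has no non-zero holomorphic vector fields ([6], Chapter 5).

(ii) *The fixed locus of a finite order automorphism $h$ of a compact complex manifold is a complex submanifold of Euler characteristic $\sum_k(-1)^k\operatorname{tr}(h^*|H^k)$.* This is local linearization together with the topological Lefschetz formula.

Proof of Theorem 2.1: An anti-holomorphic involution carries a curve $C$ to a curve, reversing its orientation, so $[\iota C]=-\iota^*[C]$. By (1), $\iota\sigma.\sigma=-2$, whence $\iota\sigma=\sigma$. Similarly the image of a fibre has class $F$, and so is a fibre. An anti-holomorphic isomorphism of elliptic curves which respects the origins is a homomorphism. All this applies equally to $\check\iota$, and the first assertion follows.

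Now consider the holomorphic automorphism $h=\iota\check\iota$ of $S_K$, whose fixed points are the points where $\iota$ and $\check\iota$ agree. By (1), $h^*$ is $1$ on $P$ and $-1$ on $P^\perp$. For any ample class $D$ it fixes the ample class $D+h^*D$, so $h$ has finite order. Its fixed locus is therefore a disjoint union of points and smooth curves, with
$$e(\operatorname{Fix}h)=1+(2-20)+1<0.$$
Some fixed curve thus has genus at least two. It cannot lie in a fibre of an elliptic fibration, so it meets every fibre. Hence $h$ maps each fibre to itself, which says that $\iota$ and $\check\iota$ cover the same involution of $\mathbf P^1$.

It follows that $h$ fixes $\sigma$ pointwise. Also $h^*\Theta=-\Theta$, since $[\Theta]$ is orthogonal to $P$. At a point of $\sigma$ the derivative of $h$ thus has determinant $-1$ and is $1$ along $\sigma$, so it is $-1$ along the fibre. Therefore $h$ is negation on each smooth fibre, and $\check\iota=-\iota$ on $S_0$. As $\iota$ reverses the orientation of the fibres,
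$$\langle\check\iota a,\iota c\rangle=-\langle\iota a,\iota c\rangle=\langle a,c\rangle,$$
which is (0). $\bullet$

*Remark.* The proof used only (a) and (b) of Proposition 1.1. It applies to every identification of $\check S$ with $S$ having those properties. It makes no use of the Picard number of $S_K$, the types of the singular fibres, or the fixed locus of $\iota$.

## §3. The Borcea–Voisin Threefolds

Let $A=\mathbf C/(\mathbf Z+\tau\mathbf Z)$ be an elliptic curve with a flat metric, and let $j$ be negation. Writing $z=x+\tau y$, we fibre $A$ over $S^1=\mathbf R/\mathbf Z$ by $z\mapsto y$, with zero section $x=0$. The Borcea–Voisin mirror threefolds $X$ and $\check X$ are obtained by blowing up the singular curves of
$$Y=(S\times A)/(\iota,j),\qquad \check Y=(\check S\times A)/(\check\iota,j).$$
Off the exceptional divisors they inherit the Ricci-flat product metrics. These are the degenerate metrics of [4]. By Theorem 2.1, the product fibrations induce maps $\pi:X\to B$ and $\check\pi:\check X\to B$ to the same base
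$$B=(\mathbf P^1\times S^1)/(\iota',-1).$$

Let $W$ be the complement in $V\times S^1$ of the fixed points of $(\iota',-1)$, and let $B_0\subset B$ be its image. Then $B\setminus B_0$ is the discriminant locus. Indeed, a fibre over a point of it either comes from a singular fibre of $f$, or has its origin fixed by the involution and so contains an exceptional curve. Put $X_0=\pi^{-1}(B_0)$ and $\check X_0=\check\pi^{-1}(B_0)$.

**Proposition 3.1** (Gross–Wilson). *Both $X_0\to B_0$ and $\check X_0\to B_0$ are fibrations by special Lagrangian 3-tori, and $\check X_0\cong X_0^\vee$ over $B_0$. Thus $\check X$ is a compactification of the dual of $X_0\to B_0$.*

Proof: The map $W\to B_0$ is an unramified double cover, so nothing is blown up over $B_0$. The pull-backs of $X_0$ and $\check X_0$ to $W$ are the product fibrations. Their fibres are special Lagrangian for $\Omega\wedge dz$ and $\check\Omega\wedge dz$ respectively, by Proposition 1.1(c) and because $dz$ is real on the circles $y=\text{const}$.

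Over $(v,y)\in W$, both fibres have first homology $H_1(f^{-1}(v),\mathbf Z)\oplus\mathbf Z$. They are perfectly paired by
$$\langle(a,m),(c,n)\rangle=\langle a,c\rangle+mn.$$
The covering involution acts on the first argument by $(\check\iota,-1)$ and on the second by $(\iota,-1)$. By (0) it preserves the pairing, which therefore descends to $B_0$ and identifies $\check X_0$ with $X_0^\vee$. Finally, $\check X_0$ is open and dense in the compact manifold $\check X$. $\bullet$

*Remark.* If $\iota$ has fixed points then $B$ is a 3-sphere ([4], Proposition 3.2), and this can be seen without coordinates. In this case $\iota'$ is a reflection. Cutting $\mathbf P^1$ and $S^1$ along their fixed sets divides $\mathbf P^1\times S^1$ into four copies of $D^2\times[0,1]$, which the involution exchanges in pairs. The quotient consists of two copies glued by the identity of the boundary, so it is the double of a 3-ball.
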